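\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Fractional domains of a point interaction]
{A short determination of the fractional domains of the Laplacian with a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Georgiev, Michelangeli, and Scandone that describes the domains of the fractional powers of the three-dimensional Laplacian with a point interaction, and their norms. The quadratic form of a negative power is a sum of two non-negative terms, and a single estimate of this form identifies the domain in all three regimes of regularity. The constants in the resulting norm equivalences do not depend on the interaction strength.
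\end{abstract}


\maketitle

\section{Introduction}

A \emph{point interaction} at the origin of $\R^3$ is a self-adjoint operator on $L^2(\R^3)$, other than the free Laplacian, that agrees with $-\Delta$ on $C^\infty_0(\R^3\setminus\{0\})$. These operators go back to Berezin and Faddeev \cite{BF} and are the standard model of a force of zero range \cite{AGHH}. They form a family $-\Delta_\alpha$, $\alpha\in\R$, whose non-negative members are those with $\alpha\geqslant 0$.

In non-linear equations governed by $-\Delta_\alpha$, the role of the Sobolev spaces is taken by the domains $H^s_\alpha=\D((-\Delta_\alpha)^{s/2})$; see for instance \cite{MOS,BNS}. Georgiev, Michelangeli, and Scandone \cite{GMS} determined these domains for $s\in(0,2)$ and found three regimes. Below $s=\frac12$ the space is $H^s$. Between $\frac12$ and $\frac32$ it is $H^s$ enlarged by the Green function. Above $\frac32$ a boundary condition at the origin fixes the coefficient of the Green function. The two-dimensional case was later considered in \cite{GMS2}, and Georgiev and Rastrelli \cite{GR1,GR2} developed an $L^p$ theory, based like \cite{GMS} on integral formulas for the fractional powers.

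The proof in \cite{GMS} applies $(-\Delta_\alpha+\lambda)^{-s/2}$ to a generic $L^2$-function and analyses the regularity of the outcome. The opposite inclusions require further estimates, this time on the positive powers, and for $s>\frac32$ an auxiliary operator on $H^s$ is inverted by showing that a certain explicit constant is less than one.

Our purpose is to show that one estimate is enough. We look only at the \emph{number}
\[
\|(-\Delta_\alpha+\lambda)^{-\sigma/2}u\|_2^2\,,\qquad 0<\sigma\leqslant 1\,.
\]
It equals its free counterpart plus a non-negative term, so there is no cancellation to control, and it is easy to bound on both sides (Proposition \ref{prop:key}). That bound is then used twice. By duality it identifies $H^\sigma_\alpha$. Read on the operator domain, it identifies $H^{2-\sigma}_\alpha$. Each time both inclusions and the equivalence of norms come together, and the two thresholds $\frac12$ and $\frac32$ turn out to be the same threshold $\sigma=\frac12$.

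The ingredients are not new. The integral formula for the negative powers, the subtraction of two Green functions, and the use of a Schur test are all in \cite{GMS}. Writing an intermediate Hilbert norm as an unperturbed norm plus a non-negative integral of rank-one terms is an idea from Kellogg's work on the interpolation of subspaces \cite{Kellogg}; see also \cite{BBP}, and \cite{IK} for the critical indices of subspaces of codimension one. Our duality step is the argument of Douglas' range inclusion lemma \cite{Douglas}. The thresholds themselves are familiar from elliptic boundary value problems \cite{Fujiwara,Grisvard}, to which $-\Delta_\alpha$ is related through its radial part. What we add is the reduction of the whole theorem to Proposition \ref{prop:key}. We assume none of the results just mentioned, and we use no interpolation theory: the only input on $-\Delta_\alpha$ is its resolvent formula.

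Section \ref{sec:operator} recalls that formula and Section \ref{sec:results} states the results. The estimate on the negative powers is in Section \ref{sec:negative}, and the theorems are deduced from it in Section \ref{sec:proofs}. The Appendix proves the one integral inequality that we need.

\section{The point interaction in three dimensions}\label{sec:operator}

Throughout, $\alpha\geqslant 0$ and $\lambda>0$. Function spaces are over $\R^3$, and the scalar product of $L^2$ is anti-linear in the first entry. We set
\[
A:=-\Delta+\lambda\,,\qquad B:=-\Delta_\alpha+\lambda\,,\qquad
\gamma_t:=\alpha+\frac{\sqrt{\lambda+t}}{4\pi}\quad(t\geqslant 0)\,,
\]
and we use on $H^r$, $r\in\R$, the norm $\|f\|_{H^r}:=\|A^{r/2}f\|_2$. The Green function of $A$ is
\[
G_\lambda(x)=\frac{e^{-\sqrt{\lambda}\,|x|}}{4\pi|x|}\,,\qquad
\widehat{G_\lambda}(p)=\frac{(2\pi)^{-3/2}}{p^2+\lambda}\,.
\]
The Fourier transform shows that $G_\lambda\in H^r$ if and only if $r<\frac12$, and that
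\begin{equation}\label{eq:green}
\langle G_\lambda,u\rangle=(A^{-1}u)(0)\quad(u\in L^2)\,,\qquad
G_\lambda-G_{\lambda+t}=t\,A^{-1}G_{\lambda+t}\,.
\end{equation}

By \cite[Section I.1.1]{AGHH}, $-\Delta_\alpha$ is a non-negative self-adjoint operator and
\begin{equation}\label{eq:resolvent}
(B+t)^{-1}u\;=\;(A+t)^{-1}u+\frac{\langle G_{\lambda+t},u\rangle}{\gamma_t}\,G_{\lambda+t}\,,\qquad u\in L^2,\quad t\geqslant 0\,.
\end{equation}
Taking $t=0$ and $u=AF$ gives its domain and action:
\begin{equation}\label{eq:domain}
\D(B)=\Big\{F+\frac{F(0)}{\gamma_0}\,G_\lambda\,\Big|\,F\in H^2\Big\}\,,\qquad
B\Big(F+\frac{F(0)}{\gamma_0}\,G_\lambda\Big)=AF\,.
\end{equation}

For $s>0$ we define
\[
H^s_\alpha:=\D((-\Delta_\alpha)^{s/2})=\D(B^{s/2})\,,\qquad \|g\|_{H^s_\alpha}:=\|B^{s/2}g\|_2\,.
\]
By the spectral theorem this is a Hilbert space, continuously embedded in $L^2$, and $\D(B)$ is dense in it when $s\leqslant 2$. Powers are related to resolvents by Euler's integral
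\begin{equation}\label{eq:euler}
x^{-\sigma}\;=\;\frac{\sin\pi\sigma}{\pi}\int_0^{+\infty}\frac{t^{-\sigma}}{x+t}\,\ud t\,,\qquad x>0\,,\quad\sigma\in(0,1)\,.
\end{equation}
The constants implied by $\lesssim$ and $\approx$ depend only on the Sobolev exponent, and never on $\alpha$ or $\lambda$.

\section{The spaces $H^s_\alpha$: main results}\label{sec:results}

The three statements below are Theorems 3.1--3.3 of \cite{GMS}, the second in a slightly sharper form. We begin with the domains.

\begin{theorem}\label{thm:domains}
Let $\alpha\geqslant 0$ and $\lambda>0$. Then
\begin{itemize}
\item[(i)] $H^s_\alpha=H^s$ for $s\in(0,\frac12)$;
\item[(ii)] $H^s_\alpha=H^s\dotplus\mathrm{span}\{G_\lambda\}$ for $s\in(\frac12,\frac32)$;
\item[(iii)] $H^s_\alpha=\big\{F+\gamma_0^{-1}F(0)\,G_\lambda\,\big|\,F\in H^s\big\}$ for $s\in(\frac32,2)$.
\end{itemize}
\end{theorem}

The values $s=\frac12$ and $s=\frac32$ are not part of this theorem. The domains at those values are treated separately in \cite[Section 8]{GMS}, and we do not describe them here.

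Each of the above identities also holds at the level of norms.

\begin{theorem}\label{thm:norms}
Let $\alpha\geqslant 0$ and $\lambda>0$. For all $F\in H^s$ and $c\in\C$, with constants depending only on $s$,
\begin{itemize}
\item[(i)] $\|F\|_{H^s_\alpha}\approx\|F\|_{H^s}$ for $s\in(0,\frac12)$;
\item[(ii)] $\|F+c\,G_\lambda\|_{H^s_\alpha}\approx\|F\|_{H^s}+\gamma_0^{s-1/2}\,|c|$ for $s\in(\frac12,\frac32)$;
\item[(iii)] $\|F+\gamma_0^{-1}F(0)\,G_\lambda\|_{H^s_\alpha}\approx\|F\|_{H^s}$ for $s\in(\frac32,2)$.
\end{itemize}
\end{theorem}

In \cite{GMS} uniformity in $\alpha$ is stated for (i) and (iii), while (ii) is written with the weight $1+\alpha$ in front of $|c|$. For fixed $\alpha$ and $\lambda$ the two versions of (ii) are equivalent. Ours shows that, for fixed $\lambda$, the weight which makes (ii) uniform in $\alpha$ is $(1+\alpha)^{s-1/2}$.

The last result concerns the action of $B^{s/2}$. As usual, for $\varphi\in L^2$ and $\psi\in H^s_\alpha$ the pairing $\langle\psi,B^{s/2}\varphi\rangle$ means $\langle B^{s/2}\psi,\varphi\rangle$, and similarly for $A$.

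\begin{theorem}\label{thm:action}
Let $\alpha\geqslant 0$, $\lambda>0$, and $s\in(0,2)$.
\begin{itemize}
\item[(i)] Every $\varphi\in L^2$ satisfies
\begin{equation}\label{eq:action}
B^{s/2}\varphi\;=\;A^{s/2}\varphi-4\sin{\textstyle\frac{s\pi}{2}}\int_0^{+\infty}\frac{t^{s/2}\,\langle G_{\lambda+t},\varphi\rangle}{4\pi\alpha+\sqrt{\lambda+t}}\,G_{\lambda+t}\,\ud t
\end{equation}
in the distributional sense. The identity can be tested on all Schwartz functions if $s<\frac32$ or $\varphi\in H^s_\alpha$, and on those vanishing at the origin otherwise. If $\varphi\in H^s_\alpha$ both sides are in $L^2$, and if $\varphi\in H^s_\alpha\cap H^s$ so is each term.
\item[(ii)] $G_\lambda\in H^s_\alpha$ if and only if $s<\frac32$. In that case $J_\lambda:=B^{s/2}G_\lambda$ is given by
\begin{equation}\label{eq:J}
\widehat{J_\lambda}(p)\;=\;\frac{\sin\frac{s\pi}{2}}{\pi(2\pi)^{3/2}}\int_0^{+\infty}\frac{\gamma_0}{\gamma_t}\,\frac{t^{s/2-1}}{p^2+\lambda+t}\,\ud t\,,
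\end{equation}
and $J_\lambda\in H^r$ for every $r<\min\{\frac32-s,\frac12\}$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition on the test functions in (i) is needed to give a meaning to the left-hand side. If $s\geqslant\frac32$, a Schwartz function $\psi$ with $\psi(0)\neq 0$ is not in $H^s_\alpha$, by \eqref{eq:domain} and (ii). Hence $\varphi\mapsto\langle\psi,B^{s/2}\varphi\rangle$ has no continuous extension from $H^s_\alpha$ to $L^2$.
\end{remark}

\section{Negative powers}\label{sec:negative}

In this Section we prove the estimate on which Theorems \ref{thm:domains} and \ref{thm:norms} rest. We use the inequality
\begin{equation}\label{eq:schur}
\int_0^{+\infty}t^{\,r-1/2}\,|\langle G_{\lambda+t},v\rangle|^2\,\ud t\;\lesssim\;\|v\|_{H^r}^2\,,\qquad -{\textstyle\frac12}<r<{\textstyle\frac32}\,,\quad v\in L^2\cap H^r,
\end{equation}
which does not involve $-\Delta_\alpha$ and is proved in Lemma \ref{lem:schur}.

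\begin{proposition}\label{prop:key}
For every $u\in L^2$,
\[
\|B^{-\sigma/2}u\|_2^2\;\approx\;
\begin{cases}
\|u\|_{H^{-\sigma}}^2 & \text{if }\sigma\in(0,\frac12)\,,\\[3pt]
\|u\|_{H^{-\sigma}}^2+\gamma_0^{1-2\sigma}\,|\langle G_\lambda,u\rangle|^2 & \text{if }\sigma\in(\frac12,1]\,.
\end{cases}
\]
\end{proposition}

\begin{proof}
For $\sigma=1$ the two sides are equal, by \eqref{eq:resolvent} at $t=0$. Let $\sigma<1$, and set
\[
k(t):=\langle G_{\lambda+t},u\rangle\,,\qquad
\ud\nu(t):=\frac{\sin\pi\sigma}{\pi}\,\frac{\ud t}{t^{\sigma}\,\gamma_t}\;\leqslant\;4\,t^{-\sigma-1/2}\,\ud t\quad\text{on }\R^+.
\]
Computing $\langle u,B^{-\sigma}u\rangle$ by means of \eqref{eq:euler} and \eqref{eq:resolvent}, we get
\begin{equation}\label{eq:identity}
\|B^{-\sigma/2}u\|_2^2\;=\;\|u\|_{H^{-\sigma}}^2+\|k\|_{L^2(\nu)}^2\,.
\end{equation}

If $\sigma<\frac12$, then \eqref{eq:schur} with $r=-\sigma$ and $v=u$ gives $\|k\|_{L^2(\nu)}\lesssim\|u\|_{H^{-\sigma}}$, which proves the claim.

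If $\sigma>\frac12$, we subtract the value at $t=0$. By \eqref{eq:green}, $k(0)-k(t)=t\,\langle G_{\lambda+t},A^{-1}u\rangle$. Thus \eqref{eq:schur} with $r=2-\sigma$ and $v=A^{-1}u$ gives
\[
\|k-k(0)\|_{L^2(\nu)}\;\lesssim\;\|A^{-1}u\|_{H^{2-\sigma}}\;=\;\|u\|_{H^{-\sigma}}\,.
\]
By the triangle inequality, the right-hand side of \eqref{eq:identity} is therefore comparable to $\|u\|_{H^{-\sigma}}^2+\nu(\R^+)\,|k(0)|^2$. Finally $\gamma_t\approx\gamma_0+\sqrt t$, so the substitution $t=\gamma_0^2\,\tau$ yields
\[
\nu(\R^+)\;\approx\;\gamma_0^{1-2\sigma}\int_0^{+\infty}\frac{\ud\tau}{\tau^{\sigma}(1+\sqrt\tau)}\;\approx\;\gamma_0^{1-2\sigma}\,,
\]
the integral being finite because $\frac12<\sigma<1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:domains} and \ref{thm:norms}]
Define a Hilbert space $X$ and a map $j:X\to L^2$ by
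\[
\begin{array}{lll}
X=H^s, & jF=F, & \text{if }s\in(0,\frac12),\\[3pt]
X=H^s\oplus\C,\quad & j(F,c)=F+c\,G_\lambda, & \text{if }s\in(\frac12,\frac32),\\[3pt]
X=H^s, & jF=F+\gamma_0^{-1}F(0)\,G_\lambda,\quad & \text{if }s\in(\frac32,2),
\end{array}
\]
where in the second case $\|(F,c)\|_X^2:=\|F\|_{H^s}^2+\gamma_0^{2s-1}|c|^2$. The map $j$ is bounded, in the third case by the Sobolev embedding. It is injective, because $G_\lambda\notin H^s$ for $s>\frac12$. Together, the two theorems assert that
\begin{equation}\label{eq:goal}
j(X)=H^s_\alpha\qquad\text{and}\qquad\|jx\|_{H^s_\alpha}\approx\|x\|_X\quad\text{for all }x\in X\,.
\end{equation}

\smallskip
\emph{Case $s<1$.} The adjoint $j^*:L^2\to X$ is $j^*u=A^{-s}u$ if $s<\frac12$, and $j^*u=(A^{-s}u,\,\gamma_0^{1-2s}\langle G_\lambda,u\rangle)$ if $s>\frac12$. Proposition \ref{prop:key} with $\sigma=s$ thus reads
\[
\|B^{-s/2}u\|_2\;\approx\;\|j^*u\|_X\,,\qquad u\in L^2.
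\]
Both $j^*$ and $B^{-s/2}$ have dense range, since their adjoints are injective. Hence $j^*u\mapsto B^{-s/2}u$ extends to an isomorphism $U:X\to L^2$, with $\|U\|,\|U^{-1}\|\lesssim 1$. Taking adjoints in $j^*=U^{-1}B^{-s/2}$ we find
\[
j\;=\;B^{-s/2}\,(U^{-1})^*.
\]
As $B^{-s/2}$ is unitary from $L^2$ onto $H^s_\alpha$, this proves \eqref{eq:goal}.

\smallskip
\emph{Case $s\geqslant 1$.} Let $\sigma=2-s$, and take $g\in\D(B)$. By \eqref{eq:domain}, $g=F+c\,G_\lambda$ with $F\in H^2$ and $c=F(0)/\gamma_0$. The function $u:=Bg=AF$ satisfies
\[
B^{-\sigma/2}u=B^{s/2}g\,,\qquad\|u\|_{H^{-\sigma}}=\|F\|_{H^s}\,,\qquad\langle G_\lambda,u\rangle=\gamma_0\,c\,.
\]
Proposition \ref{prop:key} now reads
\[
\|g\|_{H^s_\alpha}^2\;\approx\;
\begin{cases}
\|F\|_{H^s}^2 & \text{if }s\in(\frac32,2)\,,\\[3pt]
\|F\|_{H^s}^2+\gamma_0^{2s-1}|c|^2 & \text{if }s\in[1,\frac32)\,.
\end{cases}
\]
This is the norm equivalence in \eqref{eq:goal} on the subspace $Y:=j^{-1}(\D(B))$.

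The subspace $Y$ is dense in $X$. For $s>\frac32$ this is clear, because $Y=H^2$. For $s<\frac32$ we have $Y=\{(F,F(0)/\gamma_0)\,|\,F\in H^2\}$. Choose $\chi\in C^\infty_0(\R^3)$ with $\chi(0)=\gamma_0$. Since $\|\chi(n\,\cdot)\|_{H^s}=O(n^{s-3/2})\to 0$, the closure of $Y$ contains $(0,1)$, and therefore all of $H^2\oplus\C$.

Since $j(Y)=\D(B)$ is dense in $H^s_\alpha$, the restriction $j|_Y$ extends to an isomorphism of $X$ onto $H^s_\alpha$ with the same bounds. The extension coincides with $j$, as both are continuous from $X$ to $L^2$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
(i) Let $T$ be $A$ or $B$, and let $\psi,\varphi\in L^2$, with at least one of them in $\D(T^{s/2})$. Multiplying \eqref{eq:euler} by $x$, with $\sigma=1-\frac s2$, and using the spectral theorem, we get
\begin{equation}\label{eq:positive}
\langle\psi,T^{s/2}\varphi\rangle\;=\;\frac{\sin\frac{s\pi}{2}}{\pi}\int_0^{+\infty}t^{s/2-1}\,\langle\psi,T(T+t)^{-1}\varphi\rangle\,\ud t\,.
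\end{equation}
The integral converges absolutely, since $x^{s/2}$ is integrable for the spectral measure of the pair $\psi,\varphi$. Moreover $T(T+t)^{-1}=1-t(T+t)^{-1}$, so \eqref{eq:resolvent} gives
\begin{equation}\label{eq:difference}
B(B+t)^{-1}\varphi\;=\;A(A+t)^{-1}\varphi-\frac{t\,\langle G_{\lambda+t},\varphi\rangle}{\gamma_t}\,G_{\lambda+t}\,.
\end{equation}
Subtracting the two instances of \eqref{eq:positive} yields \eqref{eq:action} tested on $\psi$, provided that $\psi\in H^s$ and one of $\psi,\varphi$ is in $H^s_\alpha$. This covers all the stated cases: a Schwartz function lies in $H^s_\alpha$ if $s<\frac32$, by Theorem \ref{thm:domains}, and it lies in $\D(B)$ if it vanishes at the origin. The assertions on membership of $L^2$ follow from the identity itself.

(ii) By \eqref{eq:green} we have $A(A+t)^{-1}G_\lambda=G_{\lambda+t}$ and
\[
t\,\langle G_\lambda,G_{\lambda+t}\rangle=(G_\lambda-G_{\lambda+t})(0)=\gamma_t-\gamma_0\,.
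\]
Thus \eqref{eq:difference} becomes
\begin{equation}\label{eq:BG}
B(B+t)^{-1}G_\lambda\;=\;\frac{\gamma_0}{\gamma_t}\,G_{\lambda+t}\,.
\end{equation}
As $\|G_{\lambda+t}\|_2^2=(8\pi\sqrt{\lambda+t})^{-1}$, the squared norm of \eqref{eq:BG} is bounded and is asymptotic to a positive multiple of $t^{-3/2}$ at infinity. By scaling, $\int_0^{+\infty}t^{s-1}x^2(x+t)^{-2}\,\ud t$ is a finite positive multiple of $x^s$. Hence, by the spectral theorem, $G_\lambda\in H^s_\alpha$ if and only if
\[
\int_0^{+\infty}t^{s-1}\,\|B(B+t)^{-1}G_\lambda\|_2^2\,\ud t\;<\;+\infty\,,
\]
that is, if and only if $s<\frac32$. In that case \eqref{eq:positive} and \eqref{eq:BG} express $J_\lambda$ as an integral that converges absolutely in $L^2$, and its Fourier transform is \eqref{eq:J}. Last, if $0<r<\min\{\frac32-s,\frac12\}$, then $G_\lambda\in H^{s+r}_\alpha$, so $J_\lambda\in H^r_\alpha=H^r$ by Theorem \ref{thm:domains}(i).
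\end{proof}

\appendix

\section{A Schur bound}

Here we prove \eqref{eq:schur}. Closely related inequalities appear in \cite[Sections 5 and 6]{GMS}.

\begin{lemma}\label{lem:schur}
Let $r\in(-\frac12,\frac32)$ and $\beta:=\frac r2+\frac14\in(0,1)$. For every $v\in L^2\cap H^r$,
\[
\int_0^{+\infty}t^{\,r-1/2}\,|\langle G_{\lambda+t},v\rangle|^2\,\ud t\;\leqslant\;\frac{\|v\|_{H^r}^2}{4\sin^2\pi\beta}\,.
\]
\end{lemma}

\begin{proof}
Write $\omega:=p^2+\lambda$ and $K(x):=x^\beta/(1+x)$. By \eqref{eq:euler},
\[
I:=\int_0^{+\infty}K(x)\,\frac{\ud x}{x}=\frac{\pi}{\sin\pi\beta}\,,
\]
and by Plancherel's theorem,
\[
t^\beta\,\langle G_{\lambda+t},v\rangle\;=\;(2\pi)^{-3/2}\int_{\R^3}K(t/\omega)\,\omega^{-3/4}\,\omega^{r/2}\,\widehat v(p)\,\ud p\,.
\]
Since $4\pi|p|^2\,\ud|p|\leqslant 2\pi\sqrt\omega\,\ud\omega$, we have $\int_{\R^3}K(t/\omega)\,\omega^{-3/2}\,\ud p\leqslant 2\pi I$. The Cauchy--Schwarz inequality then gives
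\[
t^{2\beta}\,|\langle G_{\lambda+t},v\rangle|^2\;\leqslant\;\frac{I}{4\pi^2}\int_{\R^3}K(t/\omega)\,\omega^{r}\,|\widehat v(p)|^2\,\ud p\,.
\]
Integrating against $\ud t/t$ turns $K(t/\omega)$ into a second factor $I$, and the claim follows.
\end{proof}

\end{document}
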